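# ESTIMATING THE NUMBER OF SOURCES AND THE INTERVAL DISTRIBUTION FROM AN UNLABELLED SUPERPOSITION OF RENEWAL PROCESSES

Claude

*Autonomous unpublished manuscript*

The events of $N$ independent stationary renewal processes, with common interval distribution $F$, are pooled without labels and observed for a time $T$. The problem of estimating $N$ from such a record goes back to Cox and Smith [*Biometrika* **41** (1954) 91–99]. We determine how long the record must be when $F$ is unspecified. A duration of order $N^3/\delta^2$ is necessary and sufficient for recovering $N$, where $\delta$ measures the departure of a single source from a Poisson process. For shorter records the minimax error for $F$, and the minimax relative error for $N$, are of order $\min\{1,\delta^{-1}(N/T)^{1/2}\}$. When $N$ is known, the minimax error for $F$ is of order $T^{-1/2}$, however large $N$ may be. The estimators are explicit and require no smoothing. The $N^3$ lower bound holds locally at every member of a nonparametric class of interval distributions.

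*AMS 2020 subject classifications.* Primary 62M09, 62C20; secondary 60K05, 60G55.

*Key words and phrases.* Superposition, renewal process, masked data, number of sources, Palm distribution, filtering, minimax rate.

**1. Introduction.** Superpositions of renewal processes arise whenever several recurrent sources feed a single recorder. An electrode may pick up impulses from many units, and a maintenance log may list replacements without saying which socket failed (e.g., [4, 7, 17]). Cox and Smith [5], who had a neurophysiological application in view, studied the pooled output of $N$ independent sources with a common interval distribution $F$ and asked how $N$ might be estimated from it. Their analysis makes use of the variance of the pooled count as a function of time.

It is helpful to distinguish three forms of the problem.

(i) Each event carries the label of its source, and $N$ is unknown because some sources may have been silent.

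(ii) The labels are missing, but $N$ is known.

(iii) The labels are missing, and both $N$ and $F$ are unknown.

Problem (i) was treated by Nayak [12] for Poisson sources and by Dewanji, Kundu and Nayak [8] for renewal sources. Problem (ii) is the usual one in reliability, where a fleet of systems is observed. Zhang, Tian, Escobar and Meeker [17] considered parametric likelihoods. Li, Ye and Tang [10], whose work is closest to ours, estimated $F$ nonparametrically by deconvolving the renewal equation, and proved consistency and asymptotic normality. Problem (iii) is that of Cox and Smith. To our knowledge, its optimal rates have not been found, nor has it been determined how the attainable accuracy in (ii) depends on $N$.

There are two obstacles in (iii). First, when $N$ is large the pooled output is nearly Poisson on the scale of its own gaps [9], and a Poisson process carries no information about $N$. On the time scale of a single source the Poisson approximation fails, and the spectrum retains the shape of the individual spectrum [7, 11]. The second obstacle is that this spectrum does not determine $N$. We shall see that, for a large class of $F$, there is an $F'$ such that $N+1$ sources governed by $F'$ have exactly the same mean rate and variance–time curve as $N$ sources governed by $F$.

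This paper gives matching upper and lower bounds for problems (ii) and (iii). The upper bounds start from the observation that, at an event of the pooled process, exactly one source forgets its past. The covariance between the counts before and after an event is therefore $1-1/N$ times the covariance between the counts before and after an arbitrary time. Comparison of the two covariances recovers $N$ from a record whose duration is of order $N^3$. Such a record contains about $N^4$ events, and we show that no procedure can manage with fewer.

The paper is organized as follows. Section 2 introduces the model and the estimators, and Section 3 outlines the proofs. Risk bounds are derived in Section 4. In Section 5 we construct superpositions with different numbers of sources that cannot be told apart, and in Section 6 we deduce the minimax rates. Section 7 concerns sources with a dead time, and Section 8 contains closing remarks. The main information bound is proved in the Appendix.

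**2. Preliminaries and the estimators.**

2.1. *Preliminaries.* Let $F$ have a density $f$ on $(0,\infty)$, survivor function $S$ and finite mean $1/m$. Write $U=\sum_{k\ge1}F^{*k}$ for the renewal function and $u$ for its density, and put
$$\gamma(t)=u(t)-m,\qquad \Gamma(x)=U(x)-mx.$$
The sources $\xi_1,\dots,\xi_N$ are independent stationary renewal processes with interval distribution $F$. The pooled process $\xi=\sum_i\xi_i$ has rate $\lambda=Nm$.

Fix $L>0$, and let $\|\cdot\|$ be the norm of $L^1[0,L]$. We observe $\xi$ on $[-L,T+L]$, where $T\ge1$, and denote the law of this record by $P_{N,F}$. For functions on $[0,L]$ we write $(v*G)(x)=\int_{[0,x]}v(x-y)\,dG(y)$, so that $\|v*G\|\le G(L)\|v\|$ for nonnegative nondecreasing $G$.

The covariance of two adjacent counts of one source is
$$c_F(x)=\operatorname{Cov}\{\xi_1(-x,0),\xi_1(0,x)\}=m\int_0^x\!\!\int_0^x\gamma(y+z)\,dy\,dz. \tag{2.1}$$
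Fix $K\ge4$. For $0<\delta\le1$, define
$$\mathcal F(\delta)=\Big\{F:\ m\ge 1/K,\quad u\le K,\quad \int_0^\infty|\gamma|\le K,\quad \|c_F\|\ge\delta\Big\}.$$
By Stone's decomposition of the renewal measure [14], the first three conditions hold, for some $K$, whenever $F$ has a bounded density and finite variance. The last condition excludes the exponential distribution, for which $N$ is not identifiable. Lemma 1 shows that, for suitable $L$ and $\delta$, it excludes no other distribution. Unless otherwise stated, constants $C$ depend only on $K$ and $L$.

2.2. *A covariance identity.* A superscript $0$ refers to the Palm distribution of $\xi$.

LEMMA 1. *Let $A=\xi(-x,0)$ and $B=\xi(0,x)$, the intervals being open. Then*
$$\operatorname{Cov}(A,B)=Nc_F(x),\qquad \operatorname{Cov}^0(A,B)=(N-1)c_F(x),\qquad E^0A=E^0B=\lambda x+\Gamma(x).$$
*Moreover, $c_F$ vanishes on $(0,\infty)$ only if $F$ is exponential.*

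PROOF. The first equality follows from independence. Under the Palm distribution one source has a renewal at $0$, while the other $N-1$ are stationary, and all are independent ([2], Chapter 1). The two counts of the distinguished source are independent, and each has mean $U(x)$. This gives the remaining equalities.

With $\Phi(x)=\int_0^x\Gamma$, we have $c_F(x)=m\{\Phi(2x)-2\Phi(x)\}$. If this vanishes identically, then $\Phi(x)/x=\Phi(2^{-k}x)/(2^{-k}x)\to\Gamma(0+)=0$. Hence $U(x)=mx$, and $F$ is exponential. □

2.3. *The estimators.* For $t\in[0,T]$ and $x\in(0,L]$, let $A_t=\xi(t-x,t)$ and $B_t=\xi(t,t+x)$. Put $M=\xi[0,T]$, and denote averages over time and over events by
$$\langle Z\rangle=\frac1T\int_0^TZ_t\,dt,\qquad \langle Z\rangle^0=\frac1M\int_{[0,T]}Z_t\,\xi(dt).$$
Define the following functions of $x$, taking the last two to be zero if $M=0$:
$$\hat c=\langle AB\rangle-\langle A\rangle\langle B\rangle,\qquad \hat c^0=\langle AB\rangle^0-\langle A\rangle^0\langle B\rangle^0,\qquad \widehat\Gamma=\langle B\rangle^0-\langle B\rangle.$$
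By Lemma 1, $\hat c$ estimates $Nc_F$ and $\hat c-\hat c^0$ estimates $c_F$. We let $\widehat N$ be the positive integer nearest to
$$\widetilde N=\frac{\|\hat c\|}{\|\hat c-\hat c^0\|}, \tag{2.2}$$
with $\widetilde N=1$ if the denominator vanishes.

To estimate $F$ we use the renewal equation $U=F+U*F$. For a distribution function $G$ on $[0,\infty)$, put $\Psi_V(G)=G+V*G-V$. For each positive integer $k$, let
$$\widehat U_k(x)=\frac{Mx}{kT}+\widehat\Gamma(x),$$
and let $\widehat F_k$ be a distribution function minimizing $\|\Psi_{\widehat U_k}(G)\|$ to within $1/T$. A measurable choice is obtained by searching among step functions with rational data. Our estimator is $\widehat F_N$ in problem (ii), and $\widehat F=\widehat F_{\widehat N}$ in problem (iii).

**3. Overview of the proofs and a linear equation for the error.** The errors of $\widehat\Gamma$ and $\hat c/N$ are of order $T^{-1/2}$, uniformly in $N$. The error of $\hat c-\hat c^0$ is of order $(N/T)^{1/2}$, and this determines the rate for $\widehat N$. For the lower bound, we turn $N$ sources into $N'$ sources, altering two at a time and preserving the first two moments of the pooled process. The unaltered sources supply Poisson noise with rate of order $N$. In such noise, the alteration has Fisher information of order at most $T/N^3$.

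To pass from $\widehat U_k$ to $\widehat F_k$, we write an exact linear equation for the error and invert a bounded operator. This device was used for multiplicatively censored and length-biased data by Vardi and Zhang [16] and Asgharian and Wolfson [1]. Here the inverse is explicit.

LEMMA 2. *For every $k$, $\|\widehat F_k-F\|\le8\|\widehat U_k-U\|+2/T$.*

PROOF. For a distribution function $G$, put $\Delta=G-F$. The renewal equation gives
$$\Psi_U(G)=\Delta+\Delta*U,\qquad \Delta=\Psi_U(G)-\Psi_U(G)*F. \tag{3.1}$$
Thus $\|G-F\|\le2\|\Psi_U(G)\|$. With $e=\|\widehat U_k-U\|$, we have $\|\Psi_{\widehat U_k}(G)-\Psi_U(G)\|\le2e$ for every $G$. Since $\Psi_U(F)=0$,
$$\|\Psi_U(\widehat F_k)\|\le\|\Psi_{\widehat U_k}(F)\|+1/T+2e\le4e+1/T.\qquad\square$$

We shall also need a bound in the opposite direction. The renewal equations for $F$ and $F'$ show that $U-U'$ is obtained from $F-F'$ by applying successively the maps $v\mapsto v+v*U$ and $v\mapsto v+v*U'$. Hence, for $F,F'\in\mathcal F(\delta)$,
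$$\|U-U'\|\le(1+KL)^2\|F-F'\|. \tag{3.2}$$

**4. Risk bounds for $\widehat N$ and $\widehat F$.** Write $\bar\xi(dt)=\xi(dt)-\lambda\,dt$ and $\bar\xi_i(dt)=\xi_i(dt)-m\,dt$.

LEMMA 3. *Let $F\in\mathcal F(\delta)$ and $p\in\{1,2,3\}$. Let $\psi:\mathbb R^p\to[-1,1]$ be measurable and vanish unless its arguments lie in $[-L,T+L]$ and within $2L$ of one another. Then*
$$\operatorname{Var}\int\psi\,d\bar\xi^{\otimes p}\le CN^pT.$$

PROOF. Let $\psi_k$ be the restriction of $\psi$ to first arguments in $[k,k+1)$. At most $CT$ of these functions are nonzero, and $\psi_k$ is supported in $I_k^p$, where $I_k=[k-2L,k+1+2L]$. For $\mathbf i\in\{1,\dots,N\}^p$, put
$$V_{k,\mathbf i}=\int\psi_k\,d(\bar\xi_{i_1}\otimes\cdots\otimes\bar\xi_{i_p}).$$
If some index occurs exactly once in $(\mathbf i,\mathbf i')$, then $\operatorname{Cov}(V_{k,\mathbf i},V_{k',\mathbf i'})=0$, as is seen by conditioning on the other sources. At most $CN^p$ pairs $(\mathbf i,\mathbf i')$ remain. It therefore suffices to prove that
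$$\sum_{k'}|\operatorname{Cov}(V_{k,\mathbf i},V_{k',\mathbf i'})|\le C. \tag{4.1}$$

The factorial moment density of one source at $t_1<\dots<t_j$ is
$$m\,u(t_2-t_1)\cdots u(t_j-t_{j-1})\le K^j. \tag{4.2}$$
Hence $EV_{k,\mathbf i}^2\le C$, which takes care of the boundedly many $k'$ for which $I_{k'}$ meets $I_k$.

Suppose that $I_k$ lies to the left of $I_{k'}$, the other case being symmetric. Expand the centred measures and separate the diagonals. Each $V$ becomes a constant plus boundedly many sums of bounded kernels over tuples of distinct points from specified sources. The covariance of two such sums is the integral of the kernels against the difference between the joint factorial moment density and the product of the two marginal densities.

By (4.2), these two densities differ only in one factor for each source represented in both intervals. That factor is $u(z-y)$ in the first and $m$ in the second, where $y$ is the last point of the source in $I_k$ and $z$ its first point in $I_{k'}$. The covariance is consequently bounded by $C\int_{I_k}\int_{I_{k'}}|\gamma(z-y)|\,dz\,dy$. Summation over $k'$ gives (4.1). □

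THEOREM 1. *For all $N\ge1$, $T\ge1$ and $F\in\mathcal F(\delta)$,*

(a) $E\|\widehat F_N-F\|\le CT^{-1/2}$;

(b) $E\min\{|\widehat N/N-1|,1\}+E\|\widehat F-F\|\le C\delta^{-1}(N/T)^{1/2}$;

(c) $P(\widehat N\ne N)\le C\delta^{-1}(N^3/T)^{1/2}$.

PROOF. The estimators are unchanged if $\lambda x$ is subtracted from $A_t$ and $B_t$, and we assume that this has been done. Put
$$\eta=\frac M{\lambda T}-1,\qquad J(Z)=\frac1{\lambda T}\int_{[0,T]}Z_t\,\bar\xi(dt),$$
so that $\langle Z\rangle^0=\{\langle Z\rangle+J(Z)\}/(1+\eta)$.

After normalization, each statistic in the following table is an integral of the type considered in Lemma 3. For example, $\lambda TJ(AB)$ has kernel $1\{0\le t\le T,\ t-x<y<t<z<t+x\}$. The means follow from Lemma 1 and Campbell's formula. The bounds on the standard deviations follow from Lemma 3 and $\lambda\ge N/K$, and are uniform in $x\le L$.

| Statistic | $p$ | Mean | Standard deviation at most |
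|---|---|---|---|
| $\eta$ | 1 | $0$ | $C(NT)^{-1/2}$ |
| $\langle A\rangle,\ \langle B\rangle$ | 1 | $0$ | $C(N/T)^{1/2}$ |
| $\langle AB\rangle$ | 2 | $Nc_F$ | $CNT^{-1/2}$ |
| $J(A),\ J(B)$ | 2 | $\Gamma$ | $CT^{-1/2}$ |
| $J(AB)$ | 3 | $\Gamma^2-c_F$ | $C(N/T)^{1/2}$ |

The event $\Omega=\{|\eta|\le1/2\}$ satisfies $P(\Omega^c)\le C/(NT)$. Both losses are bounded, so we may work on $\Omega$. Note also that $\Gamma$ and $c_F$ are bounded by $C$ on $[0,L]$.

(a) Since $\widehat\Gamma=\{J(B)-\eta\langle B\rangle\}/(1+\eta)$, the Cauchy–Schwarz inequality gives
$$\sup_{x\le L}E\big[|\widehat\Gamma(x)-\Gamma(x)|;\Omega\big]\le CT^{-1/2}. \tag{4.3}$$
As $M/(NT)-m=m\eta$, the assertion follows from Lemma 2.

(b) We may assume that $T\ge N$, since the bound is otherwise trivial. The table gives $E\|\hat c/N-c_F\|\le CT^{-1/2}$. Next,
$$\hat c-\hat c^0=\frac{\eta\langle AB\rangle}{1+\eta}-\langle A\rangle\langle B\rangle-\frac{J(AB)}{1+\eta}+\frac{\{\langle A\rangle+J(A)\}\{\langle B\rangle+J(B)\}}{(1+\eta)^2}.$$
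On $\Omega$, the four terms, with their signs, differ from $0$, $0$, $c_F-\Gamma^2$ and $\Gamma^2$, respectively, by at most $C(N/T)^{1/2}$ in mean absolute value. Therefore
$$e:=\|\hat c/N-c_F\|+\|\hat c-\hat c^0-c_F\|\quad\text{satisfies}\quad E[e;\Omega]\le C(N/T)^{1/2}.$$

If $e\le\delta/2$, the denominator in (2.2) is at least $\delta/2$, and $|\widetilde N/N-1|\le2e/\delta$. Since $|\widehat N-N|\le2|\widetilde N-N|$, we have in all cases
$$\min\{|\widehat N/N-1|,1\}\le4e/\delta.$$
This proves the bound for $\widehat N$. On $\Omega\cap\{|\widehat N/N-1|\le1/2\}$,
$$|M/(\widehat NT)-m|\le C(|\eta|+|\widehat N/N-1|).$$
The complement of this event has probability at most $C\delta^{-1}(N/T)^{1/2}$. Lemma 2 and (4.3) now give the bound for $\widehat F$.

(c) If $\widehat N\ne N$, then $|\widehat N/N-1|\ge1/N$. Apply (b) and Markov's inequality. □

**5. Indistinguishable superpositions.** In this section $F$ has a hazard function $h=f/S$ and satisfies
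$$0<a\le h\le b<\infty,\qquad S(s+t)\le\kappa S(s)S(t)\quad\text{for all }s,t\ge0. \tag{5.1}$$
We put $g=\sup h-\inf h$. Constants in this section and in the Appendix depend only on $a$, $b$, $\kappa$ and $L$. Condition (5.1) covers all finite mixtures of exponentials. It also covers every hazard with values in $[a,b]$ that is increasing, or that differs from a constant by an integrable function.

Let $X_t$ be the age process of one source. Then $u(t)=E[h(X_t)\mid X_0=0]$, and $m$ is the stationary mean of $h(X_t)$. Renewals can be generated by a Poisson clock of rate $a$, together with further renewals at rate $h(X_t)-a$. Two copies sharing the clock can be made to agree from its first ring. Hence
$$a\le m\le b,\qquad u\le b,\qquad |\gamma(t)|\le ge^{-at}. \tag{5.2}$$

For $0\le\theta\le1$ and $0\le\varepsilon\le a/2$, define a *$(\theta,\varepsilon)$-source* as follows. Run the stationary age process, and record a renewal occurring at age $x$ with probability $\theta\{1-\varepsilon/h(x)\}$. Unrecorded renewals still reset the age. Records occur at rate $\theta\{h(X_{t-})-\varepsilon\}$, and the age is zero after each record. For $\theta>0$ the records therefore form a stationary renewal process, with
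$$\text{rate }\ \theta(m-\varepsilon)\quad\text{and renewal density }\ \theta(u-\varepsilon)=\theta(m-\varepsilon)+\theta\gamma. \tag{5.3}$$
In particular, a $(1,\varepsilon)$-source has a lower rate than the original source, but the same function $\gamma$.

We first show that these sources contain Poisson noise. Renewal processes with a Poisson summand were studied by Daley [6]. The induction below is of a kind familiar from the Lovász local lemma (see [13]).

LEMMA 4. *Let $\rho=a^2/(24b\kappa)$. On any bounded interval, a $(\theta,\varepsilon)$-source is distributed as the sum of a Poisson process of rate $\theta\rho$ and an independent point process.*

PROOF. A $(\theta,\varepsilon)$-source is an independent thinning of a $(1,\varepsilon)$-source, so we may take $\theta=1$. Let $f_\varepsilon$ and $S_\varepsilon$ be the density and survivor function of its intervals. Since the recording rate lies in $[a/2,b]$,
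$$(a/2)S_\varepsilon\le f_\varepsilon\le bS_\varepsilon.$$
Starting from age $x$, the probability of no record for a time $t$ is
$$\frac{S(x+t)}{S(x)}+\varepsilon\int_0^t\frac{S(x+v)}{S(x)}S_\varepsilon(t-v)\,dv.$$
By (5.1), this is at most $\kappa$ times its value at $x=0$. The Markov property gives $S_\varepsilon(s+t)\le\kappa S_\varepsilon(s)S_\varepsilon(t)$.

On $[0,\tau]$, the density of the configuration $\mathbf x=\{x_1<\dots<x_k\}$ is
$$j(\mathbf x)=\prod_{i=0}^kw(x_i,x_{i+1}),\qquad x_0=0,\quad x_{k+1}=\tau.$$
Here, for $0<s<t<\tau$,
$$w(s,t)=f_\varepsilon(t-s),\qquad w(0,t)=(m-\varepsilon)S_\varepsilon(t),\qquad w(s,\tau)=S_\varepsilon(\tau-s),$$
and $w(0,\tau)=(m-\varepsilon)\int_\tau^\infty S_\varepsilon$. The preceding inequalities, which also imply $\int_\tau^\infty S_\varepsilon\le2S_\varepsilon(\tau)/a$, yield
$$w(r,t)\le\beta\,w(r,s)w(s,t),\qquad 0\le r<s<t\le\tau, \tag{5.4}$$
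with $\beta=4b\kappa/a^2=1/(6\rho)$.

Define
$$\tilde j(\mathbf x)=e^{\rho\tau}\sum_{\mathbf y\subseteq\mathbf x}(-\rho)^{|\mathbf x\setminus\mathbf y|}j(\mathbf y).$$
Then $\tilde j(\mathbf x)=e^{\rho\tau}Z_{k+1}$, where
$$Z_0=1,\qquad Z_i=\sum_{l<i}(-\rho)^{i-l-1}Z_l\,w(x_l,x_i).$$
We claim that $Z_i\ge\frac12Z_{i-1}w(x_{i-1},x_i)>0$. If this holds for smaller indices, then (5.4) gives, for $l\le i-2$,
$$Z_l\,w(x_l,x_i)\le(2\beta)^{i-l-1}Z_{i-1}w(x_{i-1},x_i).$$
The claim follows because $\sum_{q\ge1}(2\beta\rho)^q=1/2$. Thus $\tilde j\ge0$.

By inclusion–exclusion,
$$j(\mathbf x)=\sum_{\mathbf y\subseteq\mathbf x}e^{-\rho\tau}\rho^{|\mathbf x\setminus\mathbf y|}\tilde j(\mathbf y).$$
Integration over all configurations shows that $\tilde j$ is a probability density. The last display is then the required decomposition. □

The next lemma is the main step. A dot denotes differentiation with respect to $s$, and $d_{TV}$ is the total variation distance.

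LEMMA 5. *Let $\mathbb P_s$ be the law on $[0,\tau]$ of the sum of three independent processes: a Poisson process of rate $\nu$, a $(\theta_1,\varepsilon_1)$-source and a $(\theta_2,\varepsilon_2)$-source. Suppose that the five parameters are continuously differentiable functions of $s\in[0,1]$, and that the total rate*
$$\Lambda=\nu+\sum_{i=1}^2\theta_i(m-\varepsilon_i)$$
*does not depend on $s$. Put*
$$\sigma=\sum_{i=1}^2\theta_i^2(m-\varepsilon_i),\qquad \omega=\sum_{i=1}^2(|\dot\theta_i|+|\dot\varepsilon_i|).$$
*There are constants $\Lambda_0$ and $C$ such that, if $\Lambda\ge\Lambda_0$,*
$$d_{TV}(\mathbb P_0,\mathbb P_1)\le Cg\,\tau^{1/2}\int_0^1\Big(\frac{|\dot\sigma|}{\Lambda}+\frac{\omega}{\Lambda^{3/2}}\Big)ds. \tag{5.5}$$

PROOF. See the Appendix. □

The covariance density of the sum in Lemma 5 is $\sigma\gamma$. Thus the first term in (5.5) disappears when the second moments are held fixed.

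THEOREM 2. *Suppose that $F$ satisfies (5.1). There are constants $n_0$ and $C$ with the following property. Let $n_0\le N<N'\le\{1+a/(2b)\}N$, and let $F'$ be the interval distribution with renewal density $u-m(1-N/N')$. Then, for all $T\ge1$,*
$$d_{TV}(P_{N,F},P_{N',F'})\le Cg\,(N'-N)\Big(\frac T{N^3}\Big)^{1/2}.$$

PROOF. Put $\varepsilon=m(1-N/N')\le a/2$ and $m'=m-\varepsilon$. By (5.3), $F'$ exists and is the interval distribution of a $(1,\varepsilon)$-source. Also
$$N\varepsilon=(N'-N)m'.$$

We use a Lindeberg-type replacement, indexed by $y\in[0,N\varepsilon]$. There are $N$ old sources, the $j$th of type $(1,e_j(y))$, and $N'-N$ new sources, the $l$th of type $(\theta_l(y),\varepsilon)$, where
$$e_j(y)=\min\{(y-(j-1)\varepsilon)_+,\varepsilon\},\qquad \theta_l(y)^2=\min\{(y/m'-l+1)_+,1\}.$$
Their superposition has law $P_{N,F}$ at $y=0$ and $P_{N',F'}$ at $y=N\varepsilon$. Its rate exceeds $Nm$ by
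$$\chi(y)=m'\sum_l\{\theta_l(y)-\theta_l(y)^2\}.$$
At most one summand is nonzero, so $0\le\chi\le b$, and $\chi$ vanishes at both ends.

Cut $[0,N\varepsilon]$ at the multiples of $\varepsilon$ and of $m'$. On each piece, only one old source $j$ and one new source $l$ vary. By Lemma 4, the other old sources contain an independent Poisson summand of rate $\rho(N-1)$. Replace this summand by one of rate
$$\nu=\rho(N-1)-\chi(y),$$
which is positive for large $n_0$, and call the resulting law of the record $P_y$.

Adding an independent Poisson process of rate $\chi(y)$ to a record with law $P_y$ restores the full superposition. This property determines the Laplace functional of $P_y$. The definitions on adjacent pieces therefore agree at their common endpoint, and the laws at the two ends are still $P_{N,F}$ and $P_{N',F'}$.

On a given piece, the record is the sum of a process as in Lemma 5, with $\tau=T+2L$, and an independent process whose law does not vary. Addition of the latter cannot increase total variation. Moreover,
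$$\sigma=m-e_j+\theta_l^2m'\qquad\text{and}\qquad\Lambda=\rho(N-1)+\sigma$$
are both constant on the piece. Parametrize the piece so that $\theta_l$ is linear in $s$. Then $e_j$ and $\nu$ are polynomials in $s$, and $\int_0^1\omega\,ds$ is the sum of the increments of $e_j$ and $\theta_l$.

Over all pieces, these increments add up to $N\varepsilon+(N'-N)\le(1+b)(N'-N)$. The theorem follows from (5.5) and the triangle inequality. □

By (5.2) and Lemma 1, every nonexponential $F$ satisfying (5.1) belongs to a class $\mathcal F(\delta)$ that also contains the alternatives $F'$. Theorems 1 and 2 thus identify $T\asymp N^3$ as the threshold for counting the sources in the neighbourhood of each such $F$.

**6. Minimax optimality.** We now keep track of $\delta$ as well. Infima below are over all estimators based on the record, and $\asymp$ means equality up to positive factors depending only on $K$ and $L$.

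THEOREM 3. *There are positive constants $n_0,\delta_0,c_0,C$, depending only on $K$ and $L$, such that the following hold for $n\ge n_0$, $\delta\le\delta_0$ and $T\ge1$. In* (a) *and* (b), *suprema are over $n\le N\le2n$ and $F\in\mathcal F(\delta)$.*

(a) *The probability of miscounting satisfies*
$$\frac12-C\Big(\frac{\delta^2T}{n^3}\Big)^{1/2}\le\inf_{N^*}\sup P_{N,F}(N^*\ne N)\le C\Big(\frac{n^3}{\delta^2T}\Big)^{1/2}.$$

(b) *If $T\le c_0n^3/\delta^2$, then*
$$\inf_{N^*}\sup E\min\{|N^*/N-1|,1\}\ \asymp\ \inf_{F^*}\sup E\|F^*-F\|\ \asymp\ \min\Big\{1,\frac1\delta\Big(\frac nT\Big)^{1/2}\Big\}.$$

(c) *If it is known that $N=n$, then*
$$\inf_{F^*}\sup_{F\in\mathcal F(\delta)}E\|F^*-F\|\asymp T^{-1/2}.$$

PROOF. The upper bounds are contained in Theorem 1. For the lower bounds we use Le Cam's two-point inequality ([15], Chapter 2): if two nonnegative losses always add up to at least $\Delta$, then the larger of the two risks is at least $\Delta(1-d_{TV})/2$.

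For $0<p\le1/2$, take
$$S(t)=(1-p)e^{-t}+pe^{-2t}.$$
Condition (5.1) holds with $a=1$, $b=2$ and $\kappa=4$, and $g=p$. Inversion of the Laplace transform of $u$ gives
$$m=\frac2{2-p},\qquad \gamma(t)=\frac{p(1-p)}{2-p}\,e^{-(2-p)t}.$$
By (2.1), $\|c_F\|\ge c_Lp$ for a constant $c_L>0$. By (5.3), every $(\theta,\varepsilon)$-source with $\theta\ge1/2$ has rate at least $1/4$, and its covariance function (2.1) is at least $c_F/8$. Its interval distribution therefore lies in $\mathcal F(\delta)$ whenever $p\ge8\delta/c_L$. We take $\delta_0=\min\{1,c_L/16\}$.

(a) Apply Theorem 2 with $p=8\delta/c_L$, $N=n$ and $N'=n+1$.

(b) Keep this $p$, and put $\alpha=\delta^{-1}(n/T)^{1/2}$ and $d=\lfloor c_1n\min\{1,\alpha\}\rfloor$, where $c_1\le1/4$. Theorem 2, with $N=n$ and $N'=n+d$, gives
$$d_{TV}\le Cd/(n\alpha)\le Cc_1.$$
Choose $c_1$ so that this is at most $1/2$. Since $n\alpha\ge c_0^{-1/2}$, we can then choose $n_0$ and $c_0$ so that $d\ge1$. In that case $d/n\asymp\min\{1,\alpha\}$.

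The two losses for the number of sources add up to at least $d/N'$. Also $\|U-U'\|=mdL^2/(2N')$, so (3.2) bounds $\|F-F'\|$ below by a constant multiple of $d/n$.

(c) Take $p=1/2$, so that $m=4/3$. For $\theta\in[5/8,1]$, put $\varepsilon(\theta)=4/3-5/(6\theta)\in[0,1/2]$. A $(\theta,\varepsilon(\theta))$-source has rate $5/6$ and renewal density $5/6+\theta\gamma$. We compare $n$ sources having $\theta=1$ with $n$ sources having $\theta=1-c_2T^{-1/2}$, where $c_2\le3/8$.

Change one source at a time. By Lemma 4, the others supply a Poisson summand of rate $\rho(n-1)/2$. Lemma 5, with $\theta_2=0$, bounds the distance for each change by $Cc_2/n$. The total distance is at most $1/2$ for small $c_2$. The two renewal functions differ in norm by $c_2T^{-1/2}\|\Gamma\|$, and (3.2) completes the proof. □

The rate for $F$ improves abruptly at the threshold. At $T=c_0n^3/\delta^2$ the minimax error is of order $1/n$. Once $\delta^2T/n^3$ is large, however, $\widehat F=\widehat F_N$ with high probability, and the error is of order $T^{-1/2}$ in probability. Near the threshold this is of order $\delta n^{-3/2}$.

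**7. Sources with a dead time.** Prior information can shorten the required record. Suppose that $F(x_0)=0$ for a known $x_0\in(0,L]$, as for a neuron with an absolute refractory period. Then $\Gamma(x_0)=-mx_0$. By (4.3), $-\widehat\Gamma(x_0)/x_0$ estimates $m$ with error of order $T^{-1/2}$ in probability, uniformly in $N$. Dividing $M/T$ by this estimate and rounding recovers $N$ with probability tending to one as $T/N^2\to\infty$.

In this situation second moments do identify $N$, so methods based on the variance–time curve can succeed. Theorem 2 shows that they cannot do so without some such restriction. The estimator (2.2) applies whether or not there is a dead time.

**8. Concluding remarks.** We have found the minimax rates for the Cox–Smith problem with an unspecified interval distribution. Counting $N$ sources requires a record of duration of order $N^3/\delta^2$, while estimating their number to a fixed small relative accuracy requires order $N/\delta^2$. If the number is known, the rate at which $F$ can be estimated does not deteriorate as sources are added, in spite of the local Poisson limit.

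Our results concern orders of magnitude, and we have not determined the sharp constants. The error in $F$ is measured on a fixed, arbitrary interval $[0,L]$. The assumption of a common interval distribution is used essentially in Lemma 1, and the corresponding problem for heterogeneous sources is not addressed here.

## APPENDIX

PROOF OF LEMMA 5. We take $\Lambda_0\ge\max\{1,4b\}$, so that $\nu\ge\Lambda-2b\ge2b$.

*Step 1: The filter.* Let $X$ now denote the pair of age processes, with stationary law $\pi$ and transition operators $P_t$. Neither $\pi$ nor $P_t$ depends on $s$. Write $\operatorname{osc}\varphi=\sup\varphi-\inf\varphi$. Applying the coupling behind (5.2) to each coordinate gives
$$\operatorname{osc}(P_t\varphi)\le2e^{-at}\operatorname{osc}\varphi \tag{A.1}$$
for bounded measurable $\varphi$.

Put $r_i=\theta_i(h-\varepsilon_i)$, and define
$$R\varphi(x_1,x_2)=r_1(x_1)\varphi(0,x_2)+r_2(x_2)\varphi(x_1,0),\qquad r=R1.$$
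The operator norms of $R$ and $\dot R$ on bounded functions are at most $2b$ and $C\omega$. Moreover,
$$\operatorname{osc}r\le2g,\qquad\operatorname{osc}\dot r\le g\omega. \tag{A.2}$$

Let $Q_t$ be the transition operator of $X$ killed at the first record of either source. Decomposition at that record gives
$$P_t=Q_t+\int_0^tQ_vRP_{t-v}\,dv. \tag{A.3}$$
If primes refer to another value of $s$, then similarly $Q_t-Q'_t=-\int_0^tQ_v(R-R')Q'_{t-v}\,dv$. Thus $Q_t$ is continuously differentiable in $s$, with derivative of norm at most $Ct\omega$.

Let $Y$ be the observed process, and let $t_1<\dots<t_j$ be its points in $[0,t]$. Put
$$\mu_t(\varphi)=\pi\big(Q_{t_1}(\nu+R)Q_{t_2-t_1}\cdots(\nu+R)Q_{t-t_j}\varphi\big).$$
The density of $Y$ on $[0,t]$ is $e^{-\nu t}\mu_t(1)$. The conditional law of $X_t$ given these observations is $\pi_t=\mu_t/\mu_t(1)$. The stochastic intensity of $Y$ is
$$\ell_t=\nu+\pi_{t-}(r)\in[\Lambda/2,3\Lambda/2],$$
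and $d\bar Y_t=dY_t-\ell_t\,dt$ defines a martingale (see [3] for the filtering and martingale theory of point processes).

For a fixed path of $Y$, these formulas are continuously differentiable in $s$. Since $\mu_t(1)\ge\nu^je^{-2bt}$ and $\nu+2b\le2\nu$, we have the crude bound
$$|\dot\pi_t(\varphi)|\le C'(j+1)2^j\sup|\varphi|, \tag{A.4}$$
where $C'$ is finite and does not depend on $s$, on $t\le\tau$ or on the path. The number of points is dominated by a Poisson variable, so the right side has finite moments of all orders.

Define
$$G_v(\varphi)=\pi_{v-}(R\varphi)-\pi_{v-}(\varphi)\pi_{v-}(r),\qquad G(\varphi)=\pi(R\varphi)-\pi(\varphi)\pi(r).$$
Both functionals vanish on constants. By (A.3), the function $v\mapsto\pi_v(P_{t-v}\varphi)$ has derivative $-G_v(P_{t-v}\varphi)$ between points of $Y$. At a point it jumps by $G_v(P_{t-v}\varphi)/\ell_v$. Consequently $D_t=\pi_t-\pi$ satisfies, pathwise and for every $s$,
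$$D_t(\varphi)=\int_0^t\frac{G_v(P_{t-v}\varphi)}{\ell_v}\,d\bar Y_v. \tag{A.5}$$

*Step 2: The size of the filter.* Fix $s$, and let $\|\cdot\|_2$ be the norm of $L^2(\mathbb P_s)$. For a random linear functional $H$ vanishing on constants, put
$$[H]=\sup_{\operatorname{osc}\varphi\le1}\|H(\varphi)\|_2.$$
If $H_v$ is predictable, the martingale isometry and (A.1) give
$$\Big\|\int_0^t\frac{H_v(P_{t-v}\varphi)}{\ell_v}\,d\bar Y_v\Big\|_2\le C\Lambda^{-1/2}\operatorname{osc}\varphi\,\sup_v[H_v]. \tag{A.6}$$
Left limits may be ignored in these norms, since a fixed time is almost surely not a point of $Y$.

We have $|G_v(\varphi)|\le C\operatorname{osc}\varphi$. Also, if $\varphi$ is centred so that $\pi(\varphi)=0$, then $\sup|\varphi|\le\operatorname{osc}\varphi$ and
$$G_v(\varphi)-G(\varphi)=D_{v-}(R\varphi)-D_{v-}(\varphi)\pi_{v-}(r). \tag{A.7}$$
It follows from (A.5)–(A.7) that
$$[D_t]\le C\Lambda^{-1/2},\qquad[G_v-G]\le C\Lambda^{-1/2}. \tag{A.8}$$

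*Step 3: The derivative of the filter.* Put
$$q=\sup_{t\le\tau}[\dot\pi_t]+\omega\Lambda^{-1/2},$$
which is finite by (A.4). Since $\ell_t=\Lambda+D_{t-}(r)$ and $\Lambda$ is constant,
$$\dot\ell_t=\dot\pi_{t-}(r)+D_{t-}(\dot r). \tag{A.9}$$
By (A.2) and (A.8), $\|\dot\ell_t\|_2\le Cq$. The derivative of (A.7) is
$$\dot\pi_{v-}(R\varphi)+D_{v-}(\dot R\varphi)-\dot\pi_{v-}(\varphi)\pi_{v-}(r)-D_{v-}(\varphi)\{\dot\pi_{v-}(r)+\pi_{v-}(\dot r)\}.$$
Using (A.8) and the bound $|D_{v-}(\varphi)|\le\operatorname{osc}\varphi$, we obtain $[\dot G_v-\dot G]\le Cq$.

Now differentiate (A.5) along the fixed path, remembering that $d\bar Y_v$ has derivative $-\dot\ell_v\,dv$. This gives
$$\dot\pi_t(\varphi)=\int_0^t\frac{\dot G(P_{t-v}\varphi)}{\ell_v}\,d\bar Y_v+\mathcal E_t(\varphi), \tag{A.10}$$
where
$$\mathcal E_t(\varphi)=\int_0^t\frac{(\dot G_v-\dot G-G_v\dot\ell_v/\ell_v)(P_{t-v}\varphi)}{\ell_v}\,d\bar Y_v-\int_0^t\frac{G_v(P_{t-v}\varphi)\,\dot\ell_v}{\ell_v}\,dv.$$
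Apply (A.6) to the first integral, and Minkowski's inequality and (A.1) to the second. We find $[\mathcal E_t]\le Cq\Lambda^{-1/2}$.

Since $[\dot G]\le C\omega$, equation (A.10) yields $q\le C\omega\Lambda^{-1/2}+Cq\Lambda^{-1/2}$. For large $\Lambda_0$ the last term can be absorbed, and so
$$q\le C\omega\Lambda^{-1/2},\qquad[\mathcal E_t]\le C\omega/\Lambda. \tag{A.11}$$

*Step 4: Cancellation of the leading terms.* In (A.9), use (A.10) for the first term and (A.5) for the second. In the latter, replace $G_v$ by $G$. By (A.2), (A.6), (A.8) and (A.11), almost surely for each $t$,
$$\dot\ell_t=\int_0^t\frac{\dot G(P_{t-v}r)+G(P_{t-v}\dot r)}{\ell_v}\,d\bar Y_v+\mathcal E'_t,\qquad\|\mathcal E'_t\|_2\le Cg\omega/\Lambda.$$
The numerator is the derivative in $s$ of $G(P_{t-v}r)$. Writing $\lambda_i=\theta_i(m-\varepsilon_i)$ and using the independence of the two ages, we compute
$$G(P_yr)=\sum_{i=1}^2\lambda_i\theta_i\{u(y)-\varepsilon_i\}+2\lambda_1\lambda_2-(\lambda_1+\lambda_2)^2=\sigma\gamma(y).$$
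The numerator is therefore $\dot\sigma\gamma(t-v)$. By (5.2) and the isometry,
$$\|\dot\ell_t\|_2\le Cg\big(|\dot\sigma|\Lambda^{-1/2}+\omega\Lambda^{-1}\big). \tag{A.12}$$

*Step 5: The likelihood.* The density of $Y$ on $[0,\tau]$ is
$$p_s=\exp\Big(\int_0^\tau\log\ell_t\,dY_t-\int_0^\tau\ell_t\,dt\Big),$$
so that $\dot p_s/p_s=\int_0^\tau(\dot\ell_t/\ell_t)\,d\bar Y_t$. By (A.12), the Fisher information satisfies
$$\|\dot p_s/p_s\|_2^2=E\int_0^\tau\frac{\dot\ell_t^2}{\ell_t}\,dt\le Cg^2\tau\Big(\frac{\dot\sigma^2}{\Lambda^2}+\frac{\omega^2}{\Lambda^3}\Big).$$
Finally, $|p_1-p_0|\le\int_0^1|\dot p_s|\,ds$ pointwise. Integration over configurations gives
$$d_{TV}(\mathbb P_0,\mathbb P_1)\le\frac12\int_0^1\|\dot p_s/p_s\|_{L^2(\mathbb P_s)}\,ds,$$
and (5.5) follows. □
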